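\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Sym}{\Sigma}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Res}{{\rm Res}}
\newcommand{\cont}{{\rm cont}}
\newcommand{\sgn}{{\rm sgn}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\centerline{\bf Fixed points of rectangular Specht modules}

\bigskip

\centerline{Claude. Autonomous unpublished manuscript}

\bigskip

\section*{Abstract}

Hemmer conjectured that the $\Sym_m$-fixed points of a Specht module for $\Sym_n$ always admit a Specht filtration over $\Sym_{n-m}$. Donkin and Geranios disproved this in every positive characteristic $p$. We give a short proof of their theorem, in which $m=p$ and the one partition $(2p,2p)$ serves for all primes. For $p=2$ this is their example. The same method recovers their other examples, $(p,p,p)$ for $p\geq 5$ and $(4,4,4)$ for $p=3$.

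\section*{Introduction}

Fix a field $k$ of characteristic $p>0$ and a partition $\lambda$ of $n$. For $m<n$, the vectors of the Specht module $\Sp(\lambda)$ fixed by $\Sym_m$ form a module $\FF_m(\lambda)$ for $\Sym_{n-m}$. Hemmer asked for a filtration of this module by Specht modules, and conjectured that one always exists; see \cite{H}, Conjecture 7.2 and \cite{H2}, Conjecture 7.3. Donkin and Geranios, \cite{DG}, proved that $\FF_p(\lambda)$ has no such filtration when $\lambda=(p,p,p)$ and $p\geq 5$, when $\lambda=(4,4,4)$ and $p=3$, and when $\lambda=(4,4)$ and $p=2$. Their proof finds the dimension of $\FF_p(\lambda)$ by working upwards through the partitions inside $\lambda$, and for $p\geq 5$ it also uses the representation theory of general linear groups.

We avoid this induction altogether. The permutation module of $\Sym_{p+1}$ on $p+1$ points is the sum of the trivial module and a simple projective module. For rectangular $\lambda$ it follows at once that the restriction of $\FF_p(\lambda)$ to $\Sym_{n-p-1}$ has at most two block components, one of which is a single Specht module. This observation takes the place of the dimension calculations.

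Section 1 lists the standard facts that we need, and Section 2 proves the observation just made. In Section 3 we show that $(2p,2p)$ is a counterexample for every $p$, which completes the proof that the conjecture fails in all positive characteristics. We have not seen this example elsewhere for odd $p$. Sections 4 and 5 deal with $(p,p,p)$ and $(4,4,4)$, so that all the examples of \cite{DG} are obtained. Tables of decomposition numbers are used only in Section 5.

No result of \cite{DG} is assumed, but several ideas come from there. These are the use of the James--Peel filtration (\cite{DG}, Section 1.5), comparison with characteristic zero (Remark 1.3.7), restriction by one step followed by separation into blocks (Proposition 3.4), and the head and socle arguments that finish the cases $(4,4,4)$ and $(4,4)$ (Propositions 4.7 and 5.5). The splitting of the permutation module appears in their Lemma 2.3, where it is used to compute $\FF_p(p,1)$.

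\section{Preliminaries}

\subsection{Combinatorics}

We write $[\mu]$ for the diagram of a partition $\mu$ and $\mu'$ for its conjugate. The node $(i,j)$ has residue $j-i$ modulo $p$, and $\cont(\mu)$ is the multiset of residues of the nodes of $[\mu]$. The abacus description of cores, \cite{JK}, Section 2.7, gives the following test. If $\mu$ has at most $d$ parts and $d\leq p$, then $\mu$ has empty $p$-core if and only if the numbers $\mu_i+d-i$, $1\leq i\leq d$, are congruent modulo $p$ to $0,1,\ldots,d-1$ in some order.

\subsection{Representations of the Symmetric Group}

As in \cite{James}, the Specht module $\Sp(\mu)$ is the span of the polytabloids in the permutation module $M(\mu)$. Its dimension is the number of standard $\mu$-tableaux. The trivial module is written $k$. We regard $\Sym_m\times \Sym_{n-m}$ as the stabiliser of $\{1,\ldots,m\}$ in $\Sym_n$ and put $\FF_m(\lambda)=\Sp(\lambda)^{\Sym_m}$. We use the following facts.

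\medskip

(A) {\it Simple modules} (\cite{James}, 8.15, 11.5, 12.2). For $p$-regular $\mu$ the module $\Sp(\mu)$ has a simple head $D^\mu$, and its other composition factors are of the form $D^\nu$ with $\nu$ strictly dominating $\mu$. The module $\Sp(\mu')\cong\Sp(\mu)^*\otimes \sgn$ then has simple socle $D^\mu\otimes\sgn$.

\medskip

(B) {\it Blocks} (\cite{JK}, 6.1.21 and Section 2.7). Each Specht module lies in one block. Two partitions of $n$ give the same block if and only if they have the same $p$-core, or equivalently the same content. If $\gamma$ is a $p$-core then $\Sp(\gamma)$ is simple and projective, and no other Specht module lies in its block.

\medskip

(C) {\it Branching} (\cite{James}, 9.3). The restriction of $\Sp(\mu)$ to $\Sym_{n-1}$ has a filtration with one section $\Sp(\mu_R)$ for each removable node $R$, where $\mu_R$ is $\mu$ with $R$ deleted. For a module $V$ in the block of content $c$, let $e_iV$ be the component of $\Res_{\Sym_{n-1}}V$ in the block whose content is $c$ with one copy of $i$ deleted (or zero if there is no such block). These are Robinson's $i$-restriction functors. They are exact, we have $\Res_{\Sym_{n-1}}V=\bigoplus_i e_iV$, and $e_i\Sp(\mu)$ is filtered by the $\Sp(\mu_R)$ with $R$ of residue $i$.

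\medskip

(D) {\it Fixed vectors} (\cite{James}, 24.4). The module $\Sp(\mu)$ has a trivial submodule if and only if $\mu_i\equiv -1 \pmod{p^{z_i}}$ for all $i$, where $z_i\geq 0$ is least with $\mu_{i+1}<p^{z_i}$. Such a submodule is unique, since $M(\mu)$ has only one.

\medskip

(E) {\it Two part partitions} (\cite{James}, 24.15). Say that $x$ contains $y$ if $y$ has fewer base $p$ digits than $x$ (zero having none) and each non-zero digit of $y$ equals the corresponding digit of $x$. The composition factors of $\Sp(n-i,i)$ are the $D^{(n-j,j)}$ such that $j\leq i$, the partition $(n-j,j)$ is $p$-regular, and $n-2j+1$ contains $i-j$. Each occurs once.

\medskip

We also use the remark that a simple submodule (or quotient) of a filtered module is isomorphic to a submodule (or quotient) of one of the sections.

\begin{lemma}\label{core}
If $\Sp(\mu)$ is a subquotient of $\FF_m(\lambda)$, then every $p$-core $\gamma$ with $[\gamma]\subseteq[\mu]$ satisfies $[\gamma]\subseteq[\lambda]$.
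\end{lemma}

\begin{proof}
Let $s$ be the degree of $\gamma$. By (B) and (C), the restriction of a Specht module $\Sp(\nu)$ to $\Sym_s$ has $\Sp(\gamma)$ as a composition factor precisely when $[\gamma]\subseteq[\nu]$. Apply this to $\nu=\mu$ and to $\nu=\lambda$.
\end{proof}

\section{Invariants for Rectangular Partitions}

In this section $\lambda=(a^d)$ and $n=ad$. If $[\mu]\subseteq[\lambda]$, we put
$$\mu^c=(a-\mu_d,\ldots,a-\mu_1).$$
Its diagram is obtained from $[\lambda]\setminus[\mu]$ by a half turn. The first lemma is the rectangular case of a theorem of James and Peel, \cite{JP}, Theorem 3.1. We include a proof because the order of the sections matters to us.

\begin{lemma}\label{filt}
Over any field, the restriction of $\Sp(\lambda)$ to $\Sym_m\times\Sym_{n-m}$ has a filtration with one section $\Sp(\mu)\otimes\Sp(\mu^c)$ for each partition $\mu$ of $m$ with $[\mu]\subseteq[\lambda]$. From bottom to top, the partitions $\mu$ increase lexicographically.
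\end{lemma}

\begin{proof}
Write $M(\lambda)=\bigoplus_\delta M_\delta$, where $M_\delta$ is spanned by the tabloids having exactly $\delta_i$ of the numbers $1,\ldots,m$ in row $i$. Filter $\Sp(\lambda)$ by its intersections with the submodules $\bigoplus_{\epsilon\leq\delta}M_\epsilon$, in lexicographic order. Projection embeds the section at $\delta$ in $M_\delta$.

Let $t$ be a $\lambda$-tableau in which $1,\ldots,m$ occupy $[\mu]$. A column permutation of $t$ that does not preserve $\{1,\ldots,m\}$ moves these numbers downwards, and so gives a tabloid in some $M_\epsilon$ with $\epsilon<\mu$. The remaining column permutations give the component of the polytabloid of $t$ in $M_\mu\cong M(\mu)\otimes M(\mu^c)$. This component is the tensor product of the polytabloids of the two pieces of $t$, the second piece being given a half turn. Hence the section at $\mu$ contains $\Sp(\mu)\otimes\Sp(\mu^c)$. Cutting standard tableaux into two pieces gives $\dim\Sp(\lambda)=\sum_\mu\dim\Sp(\mu)\dim\Sp(\mu^c)$, so these inclusions are equalities and all other sections vanish.
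\end{proof}

\begin{lemma}\label{key}
Let $a\geq p$, $d\geq 2$ and $F=\FF_p(\lambda)$. Then $F$ lies in the block of $\Sp((p)^c)$, and
$$e_{a-d+1}F\cong \Sp((p,1)^c),\qquad e_{a-d}F\cong\FF_{p+1}(\lambda).$$
For all other residues $i$ we have $e_iF=0$.
\end{lemma}

\begin{proof}
Since $p$ does not divide $p+1$, we have $M(p,1)\cong k\oplus\Sp(p,1)$. So Frobenius reciprocity gives
\begin{align*}
\Res_{\Sym_{n-p-1}}F&\cong\Hom_{\Sym_{p+1}}(M(p,1),\Sp(\lambda))\\
&\cong\FF_{p+1}(\lambda)\oplus\Hom_{\Sym_{p+1}}(\Sp(p,1),\Sp(\lambda)).
\end{align*}
The partition $(p,1)$ is a $p$-core. By (B) and Lemma \ref{filt}, the last summand is therefore $\Sp((p,1)^c)$.

It remains to identify the blocks. The half turn of $[\lambda]$ sends a node of residue $i$ to one of residue $a-d-i$. Thus $\cont(\mu^c)$ is obtained from $\cont(\lambda)$ by deleting $a-d-i$ for each $i$ in $\cont(\mu)$. A section in Lemma \ref{filt} can have non-zero $\Sym_m$-invariants only if $\cont(\mu)=\cont((m))$. Taking $m=p$, we see that $F$ lies in the block of $\Sp((p)^c)$, of content $c$ say. Now $(p+1)$ and $(p,1)$ are obtained from $(p)$ by adding a node of residue $0$ and $-1$ respectively. Hence $\FF_{p+1}(\lambda)$ and $\Sp((p,1)^c)$ lie in the blocks whose contents are $c$ with $a-d$ and $a-d+1$ deleted, respectively.
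\end{proof}

\section{A Counterexample in every characteristic}

Here $p$ is any prime and $F=\FF_p(2p,2p)$, a module for $\Sym_{3p}$. We put $B=D^{(2p,p)}$ and $C=D^{(3p-1,1)}$. The partition $(3p-j,j)$ has empty core only for $j=0,1,p,p+1$. Applying (E) with these values of $j$, we find the following composition factors.
$$\begin{array}{l|l|l}
 & p\hbox{ odd} & p=2\\ \hline
\Sp(3p-1,1) & C,\ k & C,\ k\\
\Sp(2p,p) & B,\ C & B,\ C,\ k\\
\Sp(2p-1,p+1) & D^{(2p-1,p+1)},\ B & B,\ k
\end{array}\eqno{(\dagger)}$$
In particular $\dim C=3p-2$.

\begin{lemma}\label{ses}
We have an exact sequence
$$0\to\Sp(2p-1,p+1)\to F\to C\to 0.$$
\end{lemma}

\begin{proof}
Take $m=p$ in Lemma \ref{filt}. Only the sections with $\mu=(p-1,1)$ and $\mu=(p)$ lie in the principal block of $\Sym_p$, and for both of these $\Sp(\mu)^{\Sym_p}=k$, by (D). Passing to this block and taking invariants, we get an exact sequence
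$$0\to\Sp(2p-1,p+1)\to F\to\Sp(2p,p).$$
Let $I$ be the image of the last map. By Lemma \ref{key} and (C), both $e_{-1}F$ and $e_{-1}\Sp(2p-1,p+1)$ are isomorphic to $\Sp(2p-1,p)$. Hence $e_{-1}I=0$. As $e_{-1}\Sp(2p,p)\neq 0$, the submodule $I$ is proper, so $B$ is not a composition factor of $I$, by (A). Neither is $k$, since $e_{-1}k\neq 0$. By $(\dagger)$, either $I=0$ or $I\cong C$.

The $\Sym_p$-fixed points of the integral Specht module for $(2p,2p)$ form a pure sublattice $L$, so $k\otimes L$ embeds in $F$. By Lemma \ref{filt} over $\mathbb Q$, the module $\mathbb Q\otimes L$ is the rational Specht module for $(2p,p)$. Therefore $k\otimes L$ has the same composition factors as $\Sp(2p,p)$, and $C$ occurs in $F$. It does not occur in $\Sp(2p-1,p+1)$, so $I\neq 0$.
\end{proof}

\begin{proposition}\label{main}
For every prime $p$, the $\Sym_{3p}$-module $\FF_p(2p,2p)$ admits no Specht filtration.
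\end{proposition}

\begin{proof}
Suppose that $F$ has a Specht filtration.

\medskip

{\it Case 1: $p$ is odd.} By Lemma \ref{ses}, some section $\Sp(\mu)$ maps onto $C$. Since $\dim C>1$, we have $\mu\neq(1^{3p})$. Also $[\mu]$ does not contain the $p$-core $(2,1,1)$, by Lemma \ref{core}. So $\mu$ has at most two parts and is $p$-regular, and (A) forces $\mu=(3p-1,1)$. But by $(\dagger)$ and Lemma \ref{ses}, the trivial module occurs in $\Sp(3p-1,1)$ and does not occur in $F$.

\medskip

{\it Case 2: $p=2$.} Now $F$ has composition factors $k,B,C$, of dimensions $1,4,4$. The Specht modules for $\Sym_6$ of dimension at most $9$ have dimension $1$, $5$ or $9$. Each section, being of odd dimension, must involve $k$, so there is only one section. Thus $F$ has dimension $9$ and is $\Sp(4,2)$ or $\Sp(2,2,1,1)$. The first has simple head $B$, whereas $F$ maps onto $C$. The second has simple socle $B$, whereas $F$ contains $\Sp(3,3)$, which has a trivial submodule by (D).
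\end{proof}

\section{The partition $(p,p,p)$ for $p\geq 5$}

In this section $p\geq 5$ and $F=\FF_p(p,p,p)$.

\begin{lemma}\label{ppp}
The module $F$ lies in the principal block of $\Sym_{2p}$, and
$$e_{-1}F=0,\qquad e_{-2}F\cong\Sp(p,p-1),\qquad e_{-3}F\neq 0.$$
\end{lemma}

\begin{proof}
In view of Lemma \ref{key}, we only have to show that $\FF_{p+1}(p,p,p)\neq 0$. For $m=3p-3$, the bottom section in Lemma \ref{filt} has $\mu=(p-1,p-1,p-1)$. By (D), it contains a non-zero vector fixed by $\Sym_{3p-3}$, and hence by $\Sym_{p+1}$.
\end{proof}

\begin{proposition}
If $p\geq 5$ then $\FF_p(p,p,p)$ admits no Specht filtration.
\end{proposition}

\begin{proof}
Let $\Sp(\mu)$ be a section of such a filtration. As $(1^4)$ is a $p$-core, Lemma \ref{core} shows that $\mu$ has at most three parts. It also has empty core, so by the test in Section 1.1 it is one of
$$(2p),\quad (2p-1,1),\quad (p,p-1,1),\quad (p-1,p-1,2),\quad (p,p),\quad (2p-2,1,1).$$
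Each of the first four has a removable node of residue $-1$, and is excluded because $e_{-1}F=0$. Since $e_{-3}F\neq 0$ and $e_{-3}\Sp(p,p)=0$, the section $\Sp(2p-2,1,1)$ must occur.

Applying $e_{-2}$, we obtain a filtration of $\Sp(p,p-1)$ by copies of $\Sp(p,p-1)$ and $\Sp(2p-2,1)$, in which the latter occurs. By dimensions, the former then cannot occur. This is impossible, since $D^{(p,p-1)}$ is not a composition factor of $\Sp(2p-2,1)$, by (A).
\end{proof}

\section{The partition $(4,4,4)$ in characteristic $3$}

Let $p=3$ and $F=\FF_3(4,4,4)$. As in Section 3, we have $B=D^{(6,3)}$ and $C=D^{(8,1)}$, and these are the two composition factors of $\Sp(6,3)$. We take three facts from the decomposition matrix of $\Sym_9$ in \cite{James}, Appendix, p.~145.

\medskip

(a) The composition factors of $\Sp(3,3,3)$ are $D^{(7,1,1)}$ and $D^{(4,3,2)}$.

(b) In $\Sp(4,3,2)$, each of $B$ and $C$ occurs once and $k$ does not occur. Its only composition factor of dimension $41=\dim D^{(3,3,2,1)}$ is $B$.

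(c) Every Specht module other than $\Sp(6,3)$ that involves $C$ also involves $k$ or $D^{(7,1,1)}$. (The partitions concerned are $(8,1)$, $(7,1,1)$, $(6,2,1)$, $(5,2,2)$, $(4,3,2)$, $(3,3,2,1)$ and $(3,2,2,2)$.)

\medskip

By (A) and (b), the socle of $\Sp(4,3,2)$ is $D^{(3,3,2,1)}\otimes\sgn\cong B$.

\begin{lemma}\label{444}
The module $B$ embeds in $F$ and occurs just once as a composition factor. Moreover $C$ occurs in $F$, while $k$ and $D^{(7,1,1)}$ do not.
\end{lemma}

\begin{proof}
For $m=3$, the two lowest sections in Lemma \ref{filt} are $\sgn\otimes\Sp(3,3,3)$ and $\Sp(2,1)\otimes\Sp(4,3,2)$. Let $Y\subseteq F$ be the $\Sym_3$-invariants of the submodule that they form. The long exact sequence of cohomology begins
$$0\to Y\to\Sp(4,3,2)\to H^1(\Sym_3,\sgn)\otimes\Sp(3,3,3).$$
By (a) and (b), the module $Y$ involves $B$ and $C$ once each and does not involve $k$. Being non-zero, it contains the socle $B$ of $\Sp(4,3,2)$.

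Since $e_2\Sp(3,3,3)=0$, we have $e_2Y\cong e_2\Sp(4,3,2)\cong\Sp(4,3,1)$. Lemma \ref{key} gives $e_2F\cong\Sp(4,3,1)$ as well, so $e_2(F/Y)=0$. Now $e_2k\neq 0$. Also $e_2B\neq0$, because $e_2\Sp(6,3)\cong\Sp(5,3)$ has dimension $28$ while $\dim C=7$. Hence neither $k$ nor $B$ occurs in $F/Y$.

Finally, the only removable node of $(3,3,3)$ has residue $0$, so (a) shows that $e_0D^{(7,1,1)}\neq 0$. As $e_0F=0$ by Lemma \ref{key}, this module does not occur in $F$.
\end{proof}

\begin{proposition}
If $p=3$ then $\FF_3(4,4,4)$ admits no Specht filtration.
\end{proposition}

\begin{proof}
In such a filtration, a section involving $C$ must be $\Sp(6,3)$, by (c) and Lemma \ref{444}. This section accounts for the only occurrence of $B$ in $F$, so the submodule $B$ of $F$ embeds in it. But by (A), the module $\Sp(6,3)$ is a non-split extension with head $B$ and socle $C$, a contradiction.
\end{proof}

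\end{document}
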